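\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,inner=3.1cm,outer=3.1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\val}{\operatorname{val}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A sparse Composition Lemma for $n$-dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
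We show that a relation definable in an $n$-dependent structure, composed with arbitrary functions of arity at most $k$, omits hypergraphs that are as sparse as trees up to any prescribed size. This strengthens the Composition Lemma of Chernikov and He, and it requires $n$-dependence only for existential formulas. The sparsity threshold is optimal for all $n$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's notion of $n$-dependence \cite{Sh,CPT} can be phrased in terms of omitted hypergraphs: a formula in $n+1$ blocks of variables is $n$-dependent exactly when it omits some finite $(n+1)$-partite hypergraph (Definition~\ref{def:omit}). The Composition Lemma says that an $n$-dependent structure, composed with arbitrary $k$-ary functions, produces only $nk$-dependent relations. Here we determine how sparse the omitted hypergraph can be.

\begin{theorem*}[Sparse Composition Lemma]
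Let $n,k\geq1$ and $r>nk$. Let $\mathcal M$ be an $\mathcal L'$-structure with an $n$-dependent reduct to $\mathcal L\subseteq\mathcal L'$, and let $\rho((x_\alpha)_{\alpha\in I})$ be an $\mathcal L$-formula. Given sets $S_\alpha\subseteq\{1,\ldots,r\}$ of size at most $k$ and $\mathcal L'$-definable maps $t_\alpha$ of the appropriate sorts, put
\[
 \psi(y_1,\ldots,y_r):=\rho\bigl((t_\alpha((y_q)_{q\in S_\alpha}))_{\alpha\in I}\bigr).
\]
Then for every $g$, the formula $\psi$ omits a finite $r$-partite hypergraph in which
\begin{equation}\label{eq:sparse}
 \text{any $s$ edges, $1\leq s\leq g$, span at least $nk+s(r-nk)$ vertices.}
\end{equation}
\end{theorem*}

We call such a $\psi$ an \emph{$(n,k)$-composition}. The bound in \eqref{eq:sparse} is the number of vertices in a tree of $s$ edges glued along $nk$-sets. Conditions of this form go back to Brown, Erd\H os and S\'os \cite{BES}.

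The case $r=nk+1$, $g=1$, where \eqref{eq:sparse} is vacuous, is the Composition Lemma. It is due to Chernikov and Hempel for $n=1$ \cite{CH2,CH3} and to Chernikov and He in general \cite{CHe}; see \cite{Wa} for its role in higher-arity trace definability. Our conclusion is strictly stronger than $nk$-dependence of $\psi$. Indeed, the edge relation of the disjoint union of all finite $(nk+1)$-partite hypergraphs satisfying \eqref{eq:sparse} with $g=4$ omits none of them, but it is $nk$-dependent, as it contains no box of shape $2\times2\times1\times\cdots\times1$. The closest combinatorial precedents are the sparse incomparability lemmas, which produce structures of large girth with no homomorphism to a finite target \cite{NR89} or to a reduct of $(\mathbb Q,<)$ \cite{KN}.

Theorem~\ref{thm:main} gives more than is stated above. First, only existential formulas built from $\rho$ need to be $n$-dependent. For the ordinary Composition Lemma with $n=1$, a hypothesis of this kind appears in \cite[Proposition~5.1]{CHe}. Second, $\rho$ may be real-valued, so the result holds in continuous logic. Third, the omission is robust: there is a two-colored hypergraph satisfying \eqref{eq:sparse} on which $\psi$ cannot predict more than a fraction $\frac12+\varepsilon$ of the colors.

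The proof is finitary and uses no indiscernibles. We first treat complete boxes (Proposition~\ref{prop:box}), combining the compression of a support from \cite[Lemma~3.4]{CHe} with the use of existential formulas in \cite[Lemma~3.23]{CH3}. We then induct on $g$, for all $r$ simultaneously. An omitted hypergraph is cut into pieces along $nk$ of its parts, the pieces are regarded as new formulas, and the induction hypothesis for those formulas tells us how to reassemble them (Lemma~\ref{lem:unfold}). This gluing is modeled on the partite construction of Ne\v set\v ril and R\"odl \cite{NR79}.

In Section~\ref{sec:opt} we show that the bound in \eqref{eq:sparse} cannot be increased, for any $n,k,r$ and any single $s\geq2$. We also consider general forbidden subhypergraphs. A $(d+1)$-uniform hypergraph is a \emph{tight tree} if its edges can be listed so that each one after the first consists of a new vertex and $d$ vertices of an earlier edge. It is \emph{tightly connected} if any two edges are joined by a chain of edges in which consecutive ones share $d$ vertices.

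\begin{theorem*}[Forbidden subhypergraphs]
Let $\mathcal F$ be a finite family of nonempty finite $(nk+1)$-uniform hypergraphs without isolated vertices. Assume that all members of $\mathcal F$ are tightly connected, or that $n=1$ and $k\leq2$. The following are equivalent.
\begin{enumerate}
\item Every $(n,k)$-composition in $nk+1$ variables omits a hypergraph containing no member of $\mathcal F$ as a subhypergraph.
\item No member of $\mathcal F$ is contained in a tight tree.
\end{enumerate}
\end{theorem*}

The case $(n,k)=(1,2)$ is the original setting of \cite{CH2}. It needs a separate argument with nilpotent groups (Section~\ref{sec:binary}). For $(n,k)\neq(1,1),(1,2)$ we do not know whether tight connectivity can be dropped.

\section{$n$-dependence, templates and systems}

We write $[m]=\{1,\ldots,m\}$, and $\E$ denotes the uniform average over a finite set. A \emph{$V$-partite hypergraph} is a set $H\subseteq\prod_{q\in V}P_q$, where the parts $P_q$ are disjoint and, unless stated otherwise, finite. An edge is identified with its set of vertices. If $H=\prod_qP_q\neq\varnothing$, we call $H$ a \emph{box}.

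\begin{defn}\label{def:omit}
A formula $\psi((y_q)_{q\in V})$ \emph{realizes} $H$ if there are tuples $b_p$, for $p\in\bigcup_qP_q$, such that for all $e\in\prod_qP_q$ we have $\models\psi((b_{e_q})_{q\in V})\Leftrightarrow e\in H$. Otherwise $\psi$ \emph{omits} $H$.
\end{defn}

As in \cite{CT}, dependence extends to real-valued functions. A $[0,1]$-valued function $\varphi(z_0,\ldots,z_n)$ is \emph{$n$-dependent} if there are no reals $a<b$ with the following property: for all $m$ and $A\subseteq[m]^{n+1}$ there are tuples $z_{j,i}$ such that $\varphi(z_{0,i_0},\ldots,z_{n,i_n})$ is at least $b$ for $\bar i\in A$ and at most $a$ for $\bar i\notin A$.

Fix a family $\D$ of $[0,1]$-valued functions on finite products of sorts of a structure. We assume that $\D$ contains $0$ and is closed under substitution of variables, finite averages and suprema over variables, and that its members are $n$-dependent under every partition of their variables into $n+1$ blocks.

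\begin{remark}\label{rem:D}
There are two main examples.
\begin{enumerate}
\item Let $\rho$ be a formula. Suppose that every formula $\exists\bar z\,\beta$, with $\beta$ a Boolean combination of instances of $\rho$, is $n$-dependent under every partition. Let $\D$ consist of the functions $\varphi$ with finite range for which all sets $\{\varphi\geq b\}$ are defined by such formulas. The closure properties hold because these sets are closed under finite unions, finite intersections and projections. The indicators of $\rho$ and $\neg\rho$ lie in $\D$.
\item Let $\D$ consist of all $[0,1]$-valued formulas of an $n$-dependent metric structure.
\end{enumerate}
\end{remark}

\subsection{Templates and systems}

A \emph{template} is a nonempty finite family $\Phi=(\varphi_c)_{c\in C}$ of functions from $\D$ in common variables $x=(x_\alpha)_{\alpha\in I}$. The elements of $C$ are its \emph{colors}, and its \emph{value} is $\val\Phi:=\sup_x\E_c\,\varphi_c(x)$.

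A \emph{system} for $\Phi$ is a nonempty finite set $\Omega$ with a partition for each $\alpha\in I$. The classes are the \emph{cells of type $\alpha$}; cells of different types are regarded as distinct. An \emph{array} $a$ assigns a value of $x_\alpha$ to each cell of type $\alpha$. For $\omega\in\Omega$, the values of the cells containing $\omega$ form a tuple $a[\omega]$. For a coloring $\chi\in C^\Omega$, put
\[
 \val(\Omega,\chi):=\sup_a\E_\omega\,\varphi_{\chi(\omega)}(a[\omega]).
\]

\begin{defn}
Let $L$ be a set of cells. The \emph{derived template} $\Phi^{\Omega,L}$ has colors $C^\Omega$, variables indexed by $L$, and functions
\[
 \varphi_\chi(b):=\sup_{a:\ a|_L=b}\E_\omega\,\varphi_{\chi(\omega)}(a[\omega]).
\]
We write $\av(\Omega,L):=\val\Phi^{\Omega,L}$.
\end{defn}

In $\av(\Omega,L)$, the values on $L$ are chosen before a random coloring is revealed, and the other values afterwards. In particular, $\av(\Omega,\varnothing)=\E_\chi\val(\Omega,\chi)$. This is a form of Rademacher average; see \cite{AT} for such averages in higher arity. If $\Omega$ is a point and $L$ consists of all cells, then $\av(\Omega,L)=\val\Phi$.

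Now let $\Omega'$ be a system for $\Phi^{\Omega,L}$. A \emph{block of type $\alpha$} is a set $\tau\times\sigma\subseteq\Omega'\times\Omega$, where $\sigma$ is a cell of $\Omega$ of type $\alpha$, and $\tau$ is a cell of $\Omega'$ of type $\sigma$ if $\sigma\in L$ and a singleton otherwise.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Omega^*=\Omega'\times\Omega$ be a system for $\Phi$ in which every block lies in a cell of its type. Let $L'$ and $L^*$ be sets of cells of $\Omega'$ and $\Omega^*$ such that, for $\tau\in L'$ of type $\sigma$, the cell containing the block $\tau\times\sigma$ is in $L^*$. Then $\av(\Omega^*,L^*)\leq\av(\Omega',L')$.
\end{lemma}

\begin{proof}
Colorings $\chi$ of $\Omega^*$ correspond bijectively to colorings $f\mapsto\chi(f,\cdot)$ of $\Omega'$. An array $a$ on $\Omega^*$ induces an array $a'$ on $\Omega'$, and $a'|_{L'}$ depends only on $a|_{L^*}$. For each $f\in\Omega'$ it also induces an array on $\Omega\cong\{f\}\times\Omega$ whose restriction to $L$ is $a'[f]$. Hence
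$\E_\omega\,\varphi_{\chi(f,\omega)}(a[f,\omega])\leq\varphi_{\chi(f,\cdot)}(a'[f])$.
Average over $f$, take the supremum with $a|_{L^*}$ fixed, and average over $\chi$.
\end{proof}

\begin{lemma}[Slicing]\label{lem:slice}
Let $Z\subseteq I$. Suppose that $\Omega$ has a single cell of each type in $Z$, and let $L$ consist of its other cells. Give $[m]\times\Omega$ the cells $\{i\}\times\Omega$ for the types in $Z$, and the cells $[m]\times\sigma$ for $\sigma\in L$. Then $\av(\Omega,L)\leq\av([m]\times\Omega,\varnothing)$.
\end{lemma}

\begin{proof}
Fix values $b$ on $L$. Optimizing each slice separately gives $\val([m]\times\Omega,\chi)\geq\E_i\,\varphi_{\chi(i,\cdot)}(b)$. Average over $\chi$ and take the supremum over $b$.
\end{proof}

If each $x_\alpha$ is given a \emph{support} $S_\alpha\subseteq V$, then every nonempty $V$-partite hypergraph is a system: two edges lie in the same cell of type $\alpha$ when they agree on $S_\alpha$. Arrays are then given by maps $a_\alpha$ on $\prod_{q\in S_\alpha}P_q$.

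\section{The bound for boxes}

A family $\mathcal A$ of functions $\Omega\to[0,1]$ \emph{$\tau$-shatters} $U\subseteq\Omega$ if there is $h:U\to[0,1]$ such that, for every $A\subseteq U$, some member of $\mathcal A$ is at least $h+\tau$ on $A$ and at most $h$ on $U\setminus A$.

\begin{fact}\label{fact}
\begin{enumerate}
\item \cite[Theorem~1]{MV} For every $\delta>0$ there are $\tau,K>0$ with the following property. If $\Omega$ is finite and $\mathcal A$ $\tau$-shatters no set of size greater than $s$, then $\mathcal A$ has a subfamily of size at most $e^{Ks}$ that is $\delta$-dense in it for the distance $\E_\omega|u(\omega)-u'(\omega)|$.
\item \cite{Er} For all $l$ and $\eta>0$, if $m$ is large, then every subset of $[m]^{n+1}$ of density at least $\eta$ contains a box with sides of size $l$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:base}
Let $\Phi$ have singleton supports in $V=\{0,\ldots,n\}$, and let $\varepsilon>0$. Then $\av([m]^{n+1},\varnothing)\leq\val\Phi+\varepsilon$ for all large $m$.
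\end{lemma}

\begin{proof}
Put $\Omega=[m]^{n+1}$, fix $\delta>0$, and take $\tau$ from Fact~\ref{fact}(1). Let $\mathcal A_c$ be the family of functions $\omega\mapsto\varphi_c(a[\omega])$, as $a$ varies.

The sets $\tau$-shattered by $\mathcal A_c$ have size $o(|\Omega|)$. Otherwise, for infinitely many $m$ there is such a set, of density bounded away from $0$, on which $h$ takes values in one fixed interval of length $\tau/2$. By Fact~\ref{fact}(2), this contradicts the $n$-dependence of $\varphi_c$. Hence $\mathcal A_c$ has a $\delta$-dense subfamily $\mathcal A'_c$ of size $e^{o(|\Omega|)}$.

For fixed $(u_c)_c\in\prod_c\mathcal A'_c$ and random $\chi$, Hoeffding's inequality shows that
\[
 \E_\omega\,u_{\chi(\omega)}(\omega)\leq\E_\omega\E_c\,u_c(\omega)+\delta
\]
with probability at least $1-e^{-2\delta^2|\Omega|}$. So with probability $1-o(1)$ this holds for all such $(u_c)_c$. Replacing each $u_c$ by a function within distance $\delta$ changes the left side by at most $|C|\delta$ and the right side by at most $\delta$. Thus $\val(\Omega,\chi)\leq\val\Phi+(|C|+2)\delta$ with probability $1-o(1)$.
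\end{proof}

\begin{prop}\label{prop:box}
Let $\Phi$ have supports in $V$, and assume that $V$ is not a union of at most $n$ sets, each of which is a support or a singleton. Then for every $\varepsilon>0$ there is a box $B$ with $\av(B,\varnothing)\leq\val\Phi+\varepsilon$.
\end{prop}

\begin{proof}
We use induction on $|V|$, noting that $|V|\geq n+1$. List the distinct supports of size at least $2$ as $E_1,\ldots,E_u$, and put $\delta=\varepsilon/(u+1)$. Assign to a cell of type $\alpha$ the support $S_\alpha$. We construct boxes $B_0,\ldots,B_u$ with
\[
 \av(B_i,L_i)\leq\val\Phi+i\delta,
\]
where $L_i$ consists of the cells whose support is not among $E_1,\ldots,E_i$. Let $B_0$ be a point.

Given $B_{i-1}$, put $\Psi=\Phi^{B_{i-1},L_{i-1}}$, $E=E_i$ and $V'=\{\ast\}\mathbin{\dot\cup}(V\setminus E)$. For the variables of $\Psi$, replace the support $E$ by $\{\ast\}$ and every other support $S$ by $S\setminus E$. A cover of $V'$ by new supports and singletons must use $\{\ast\}$, so it yields a cover of $V$ by equally many old supports and singletons. As $|V'|<|V|$, induction gives a $V'$-partite box $[m]\times B'$ with $\av([m]\times B',\varnothing)\leq\val\Psi+\delta$.

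Regard $B'$ as a $V$-partite box whose parts indexed by $E$ are points, and restore the old supports. Let $L'$ be its set of cells with support different from $E$. By Lemma~\ref{lem:slice}, $\av(B',L')\leq\val\Psi+\delta$. By Lemma~\ref{lem:glue}, we may take $B_i$ to be the part-by-part product of $B'$ and $B_{i-1}$.

Finally, all supports of $\Phi^{B_u,L_u}$ have size at most $1$. Choose distinct $q_0,\ldots,q_n\in V$, and let $B'$ have parts of size $m$ at these coordinates and of size $1$ elsewhere. Changing every support other than $\{q_1\},\ldots,\{q_n\}$ to $\{q_0\}$ only enlarges the set of arrays on $B'$. So Lemma~\ref{lem:base} gives $\av(B',\varnothing)\leq\av(B_u,L_u)+\delta$ for large $m$. Apply Lemma~\ref{lem:glue} once more.
\end{proof}

\begin{remark}
The template $(\rho,1-\rho)$ has value $\frac12$. Applied to it, Proposition~\ref{prop:box} extends the covering number form of the Composition Lemma \cite[Theorem~4.1]{CHe} to both settings of Remark~\ref{rem:D}.
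\end{remark}

\section{The Sparse Composition Lemma}

Fix $k\geq1$ and put $d=nk$. In this section all supports have size at most $k$, and $|V|>d$. For a nonempty set $F$ of edges of a $V$-partite hypergraph, let
\[
 \ex(F):=|V||F|-\Bigl|\bigcup F\Bigr|=\sum_{p\in\bigcup F}(\deg_F(p)-1).
\]
Call $F$ \emph{dense} if $\ex(F)>d(|F|-1)$. A hypergraph is \emph{$g$-sparse} if it has no dense set of at most $g$ edges; this is condition \eqref{eq:sparse}. A coloring is \emph{balanced} if it uses all colors equally often.

\begin{defn}\label{def:coord}
\emph{Coordinates} on $H$ are maps $\lambda_J$ with domain $H$, for $J\in\binom Vd$, such that:
\begin{enumerate}
\item $\lambda_J(e)=\lambda_J(e')$ whenever $e_q=e'_q$ for some $q\notin J$;
\item the tuple $(\lambda_J(e))_J$ determines $e$.
\end{enumerate}
\end{defn}

Let $\mathrm P(g)$ be the following statement: for every $V$, every template $\Phi$ with supports in $V$, and every $\varepsilon>0$, there is a $g$-sparse $V$-partite hypergraph $H$, with coordinates and a balanced coloring $\chi$, such that $\val(H,\chi)\leq\val\Phi+\varepsilon$.

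\begin{lemma}\label{lem:P1}
$\mathrm P(1)$ holds.
\end{lemma}

\begin{proof}
Put $W=\binom Vd$ and $\widehat S=\{J\in W:S\nsubseteq J\}$ for $S\subseteq V$. Any $n$ subsets of $V$ of size at most $k$ lie in a common $J\in W$, and every singleton of $W$ lies in some $\widehat{\{q\}}$. So Proposition~\ref{prop:box} applies to $\Phi$ with the supports $\widehat{S_\alpha}\subseteq W$. It gives a box $B=\prod_{J\in W}B_J$ with $\av(B,\varnothing)\leq\val\Phi+\varepsilon$.

To $p\in B$ associate the edge $e(p)$ whose vertex in part $q$ is $(q,p|_{\widehat{\{q\}}})$. Then $e(p)|_S$ and $p|_{\widehat S}$ determine each other. Hence the edges $e(p)$ form a $V$-partite hypergraph isomorphic to $B$ as a system, with coordinates $\lambda_J(e(p))=p_J$.

Take the disjoint union of copies of this hypergraph, one carrying each coloring in $C^B$, and include the name of the copy in each coordinate. The resulting coloring is balanced and has value at most $\av(B,\varnothing)$. Every hypergraph is $1$-sparse.
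\end{proof}

\begin{lemma}[Unfolding]\label{lem:unfold}
Assume $\mathrm P(g)$. Let $H$ be $g$-sparse, with coordinates $\lambda$ and a balanced coloring $\chi$. Let $J\in\binom Vd$ and $\delta>0$. Then there are a $V$-partite hypergraph $H'$, with coordinates $\lambda'$ and a balanced coloring $\chi'$, and a map $\pi:H'\to H$ such that:
\begin{enumerate}
\item $\val(H',\chi')\leq\val(H,\chi)+\delta$;
\item $\lambda'_{J'}=\lambda_{J'}\circ\pi$ for $J'\neq J$;
\item if $F\subseteq H'$ is dense and $|F|\leq g+1$, then $\lambda'_J$ is constant on $F$, and $\pi$ maps $F$ bijectively onto a dense set.
\end{enumerate}
In particular, $H'$ is $g$-sparse.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the image of $\lambda_J$, and call $H_\ell:=\lambda_J^{-1}(\ell)$ a \emph{piece}. Call a cell of type $\alpha$ \emph{shared} if $S_\alpha\subseteq J$. By Definition~\ref{def:coord}(1), every other cell lies within one piece. Define a template $\Phi^*$ with colors $\Lambda$ and variables indexed by the shared cells:
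\[
 \varphi^*_\ell(b):=\sup_{a\text{ extending }b}\ \frac1{|H|}\sum_{e\in H_\ell}\varphi_{\chi(e)}(a[e]).
\]
Once $b$ is fixed, the pieces can be optimized independently. Therefore $\val\Phi^*=\val(H,\chi)/|\Lambda|$.

Put $V^*=\{\ast\}\mathbin{\dot\cup}\bigcup_{q\in J}P_q$, so that $|V^*|>d$. To the shared cell of type $\alpha$ containing $e$, assign the support $\{e_q:q\in S_\alpha\}\subseteq V^*$, of size at most $k$. By $\mathrm P(g)$ there is a $g$-sparse $V^*$-partite hypergraph $K$ with a balanced coloring $\kappa:K\to\Lambda$ such that
\[
 |\Lambda|\val(K,\kappa)\leq\val(H,\chi)+\delta.
\]
We attach to each $f\in K$ a copy of the piece $H_{\kappa(f)}$. Namely, for $e\in H_{\kappa(f)}$ define the edge $e^f$ by
\[
 (e^f)_q:=\begin{cases}f_{e_q},&q\in J,\\ (f,e_q),&q\notin J.\end{cases}
\]
Let $H'$ consist of all these edges. As $J\neq V$, the edge $e^f$ determines $f$ and $e$. Put
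\[
 \pi(e^f)=e,\qquad\chi'=\chi\circ\pi,\qquad\lambda'_J(e^f)=f,
\]
and define the other $\lambda'_{J'}$ by (2).

If $e^f$ and $\tilde e^{\tilde f}$ agree at $q$, then $e_q=\tilde e_q$, and also $f=\tilde f$ when $q\notin J$. Moreover, $f$ determines $\lambda_J(e)=\kappa(f)$. So the maps $\lambda'$ are coordinates. Every fiber of $\pi$ has size $|K|/|\Lambda|$, so $\chi'$ is balanced and $|H'|=|H||K|/|\Lambda|$.

For (1), let $a$ be an array on $H'$. Define an array $a^*$ on $K$ as follows: at $f\in K$, the variable indexed by the shared cell of type $\alpha$ containing $e$ takes the value $a_\alpha((f_{e_q})_{q\in S_\alpha})$. This depends only on the restriction of $f$ to the support of that variable. Then
\[
 \frac1{|H'|}\sum_{f\in K}\sum_{e\in H_{\kappa(f)}}\varphi_{\chi(e)}(a[e^f])
 \leq\frac{|H|}{|H'|}\sum_{f\in K}\varphi^*_{\kappa(f)}(a^*[f])
 \leq|\Lambda|\val(K,\kappa).
\]

For (3), let $F\subseteq H'$ be nonempty with $|F|\leq g+1$. Let $F_f$ be the set of its edges of the form $e^f$, and put $K_0=\{f:F_f\neq\varnothing\}$. Each $F_f$ is isomorphic to $\pi(F_f)$. A vertex met by several of the sets $F_f$ belongs to all the corresponding edges $f$ of $K$. Counting degrees, we obtain
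\[
 \ex(F)\leq\ex(K_0)+\sum_{f\in K_0}\ex(F_f).
\]
If $2\leq|K_0|\leq g$, then $|F_f|\leq g$ for all $f$. Since $K$ and $H$ are $g$-sparse,
\[
 \ex(F)\leq d(|K_0|-1)+\sum_{f\in K_0}d(|F_f|-1)=d(|F|-1).
\]
If $|K_0|=g+1$, then each $F_f$ has at most one edge. So the edges of $F$ are disjoint outside the parts indexed by $J$, and they span at least $d+|F|(|V|-d)$ vertices. In neither case is $F$ dense. Hence a dense $F$ has $|K_0|=1$, which gives (3).
\end{proof}

\begin{prop}\label{prop:sparse}
$\mathrm P(g)$ holds for every $g$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:P1}, it suffices to deduce $\mathrm P(g+1)$ from $\mathrm P(g)$. Take a hypergraph given by $\mathrm P(g)$ with error $\varepsilon/2$. Apply Lemma~\ref{lem:unfold} once for each $J\in\binom Vd$, with errors summing to $\varepsilon/2$. By parts (2) and (3) of that lemma, at each stage all the coordinates already treated are constant on every dense set of at most $g+1$ edges. At the end, such a set is a single edge by Definition~\ref{def:coord}(2). But a single edge is not dense.
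\end{proof}

\begin{theorem}\label{thm:main}
Let $\rho((x_\alpha)_{\alpha\in I})$ and $1-\rho$ belong to $\D$. Let $r>nk$, and let $S_\alpha\subseteq[r]$ have size at most $k$. For all $g$ and $\varepsilon>0$ there are a nonempty $r$-partite hypergraph $H$ satisfying \eqref{eq:sparse} and a set $R\subseteq H$ with $|R|=|H|/2$ such that, for every array $a$,
\[
 \E_{e\in R}\,\rho(a[e])-\E_{e\in H\setminus R}\,\rho(a[e])\leq\varepsilon.
\]
In particular, the Sparse Composition Lemma holds, even under the hypothesis of Remark~\ref{rem:D}(1) alone.
\end{theorem}

\begin{proof}
Apply $\mathrm P(g)$ to the template $(\rho,1-\rho)$ with error $\varepsilon/2$, and let $R$ be the set of edges of the first color. This gives the inequality.

For the last assertion, take $\varepsilon<1$. If $\psi$ realized $R$ through tuples $b_p$, then the array $a_\alpha((p_q)_{q\in S_\alpha})=t_\alpha((b_{p_q})_{q\in S_\alpha})$ would make the displayed difference equal to $1$. So $\psi$ omits $R$, which satisfies \eqref{eq:sparse}.
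\end{proof}

\section{Binary functions over NIP structures}\label{sec:binary}

In this section $n=1$. For binary functions we can control the structure of all small subhypergraphs, and not only their numbers of vertices.

\begin{theorem}\label{thm:binary}
For every $N\geq4$, every $(1,2)$-composition in three variables omits a hypergraph all of whose subhypergraphs on at most $N$ vertices are contained in tight trees.
\end{theorem}

The conclusion is analogous to that of the girth Ramsey theorem of Reiher and R\"odl \cite{RR}. We build the hypergraph from coset complexes, in the spirit of \cite{JS}.

\subsection{Cosets in nilpotent groups}

The induction in the next lemma is a version of Bergelson's PET induction \cite{Be}.

\begin{lemma}\label{lem:nil}
Let $\Phi$ be a template, $Z\subseteq I$, and let $\theta_\alpha$, for $\alpha\in Z$, be elements of infinite order in a nilpotent group $G$. View a nonempty finite $B\subseteq G$ as a system: the cells of type $\alpha\in Z$ are the traces of the left cosets of $\langle\theta_\alpha\rangle$, and the cells of the other types are singletons. Let $L_B$ consist of the cells of types outside $Z$.

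For every $\varepsilon>0$ and finite $D\subseteq G\setminus\{1\}$ there is such a set $B\subseteq\langle\theta_\alpha:\alpha\in Z\rangle$ with $B^{-1}B\cap D=\varnothing$ and $\av(B,L_B)\leq\val\Phi+\varepsilon$.
\end{lemma}

\begin{proof}
If $Z=\varnothing$, take $B=\{1\}$. Let $G=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be the lower central series. We prove the lemma for families $(\theta_\alpha)$ lying in one coset of $\Gamma_s$, by downward induction on $s$.

If $\Gamma_s=\{1\}$, all $\theta_\alpha$ equal one element $\theta$. Take $B=\{\theta^{jM}:j\in[m]\}$ with $m$ and $M$ large, and apply Lemmas~\ref{lem:slice} and~\ref{lem:base}.

For the inductive step, we use a second induction on the number of cosets of $\Gamma_{s+1}$ that the family meets. Let $Z_1\subseteq Z$ index the elements in one of them. The first induction gives a set $B_1$ for $Z_1$, $D$ and $\varepsilon/2$. The resulting derived template has variables indexed by the pairs $(\alpha,g)\in(I\setminus Z_1)\times B_1$. For $\alpha\in Z\setminus Z_1$, attach $g\theta_\alpha g^{-1}$ to $(\alpha,g)$. The $\theta_\alpha$ commute modulo $\Gamma_{s+1}$, so this element is congruent to $\theta_\alpha$ modulo $\Gamma_{s+1}$. Thus the new family meets fewer cosets. The second induction gives a set $B_2$ for it, with error $\varepsilon/2$ and forbidden set $B_1(D\cup\{1\})B_1^{-1}\setminus\{1\}$.

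Put $B=B_2B_1$. Then multiplication $B_2\times B_1\to B$ is bijective and $B^{-1}B\cap D=\varnothing$. Since $h\langle g\theta_\alpha g^{-1}\rangle g=hg\langle\theta_\alpha\rangle$, every block lies in a cell of its type. Lemma~\ref{lem:glue} finishes the proof.
\end{proof}

\subsection{Developing a graph}

Fix $N\geq4$. A \emph{hole} is an induced cycle of length between $4$ and $N$. The \emph{link} of a vertex is the graph induced on its neighbors. A set $Z$ of edges is \emph{$s$-spread} if, for all distinct $uw,uw'\in Z$, the vertices $w,w'$ are at distance at least $s$ in the link of $u$.

Let $Z$ be a nonempty set of edges of a finite graph $X$, and put $c=N|Z|$. Consider the ring generated over $\mathbb Z$ by symbols $T_e$, for $e\in Z$, subject to two kinds of relations: $T_eT_{e'}=T_{e'}T_e$ when $e$ meets $e'$, and all monomials of degree greater than $c$ vanish. The elements $\theta_e=1+T_e$ generate a nilpotent group $G$. This is a truncation of the partially commutative Magnus representation \cite{DK}.

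For a vertex $u$, put $G_u=\langle\theta_e:u\in e\in Z\rangle$. Comparing terms of degree one shows that $G_u$ is free abelian on these generators. It also shows that, for $u\neq w$, the group $G_u\cap G_w$ is $\langle\theta_{uw}\rangle$ if $uw\in Z$ and is trivial otherwise. We need one further property.

\smallskip
$(\dagger)$ \emph{If $\theta_{e_1}^{m_1}\cdots\theta_{e_l}^{m_l}=1$, with $1\leq l\leq c$ and all $m_i\neq0$, then there are $i<j$ such that $e_i=e_j$ and this edge meets $e_t$ for all $i<t<j$.}
\smallskip

\noindent Indeed, otherwise no sequence of commutations brings two equal symbols of $T_{e_1}\cdots T_{e_l}$ together. Every other term of degree $l$ in the expansion of the product contains a square. So this monomial has coefficient $m_1\cdots m_l\neq0$, a contradiction.

The \emph{development} $\widetilde X$ has vertices $(gG_u,u)$, and has an edge between $(gG_u,u)$ and $(gG_w,w)$ for all $g\in G$ and all edges $uw$ of $X$. The projection $\pi:\widetilde X\to X$ is a graph homomorphism. It restricts to an isomorphism on each \emph{copy} $gX:=\{(gG_u,u):u\in X\}$.

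\begin{lemma}\label{lem:dev}
If $X$ has no holes and $Z$ is $N$-spread, then every induced cycle of $\widetilde X$ of length at most $N$, including every triangle, lies in a copy. In particular, $\widetilde X$ has no holes.
\end{lemma}

\begin{proof}
First, if $yw,yz\in Z$ are distinct, then $w$ and $z$ are at distance greater than $N-2$ in $X-y$. Otherwise a shortest path between them in $X-y$ either lies in the link of $y$, or has a segment that forms a hole with $y$.

Let $v_1,\ldots,v_l$ be an induced cycle with $l\leq N$, and put $u_i=\pi(v_i)$. With indices modulo $l$, choose $g_i$ such that $v_i,v_{i+1}\in g_iX$. Then $h_i:=g_{i-1}^{-1}g_i\in G_{u_i}$ and $h_1\cdots h_l=1$. Call $e$ a \emph{letter} of $h_i$ if $\theta_e$ has nonzero exponent in $h_i$. Choose the $g_i$ so that the total number of letters is minimal. If it is zero, the cycle lies in a copy.

Otherwise $(\dagger)$ gives $1\leq i<j\leq l$ and a common letter $e=yz$ of $h_i$ and $h_j$ that meets every letter of $h_t$ for $i<t<j$. In particular, $u_i,u_j\in e$. Suppose that $u_t\in e$ for all $i\leq t\leq j$. Let $m$ be the exponent of $\theta_e$ in $h_i$, and replace $g_t$ by $g_t\theta_e^{-m}$ for $i\leq t<j$. This removes a letter from $h_i$ and creates none, contradicting minimality.

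So there are $i\leq p<q\leq j$ with $q\geq p+2$, such that $u_p,u_q\in e$ and $u_t\notin e$ for $p<t<q$. Suppose that some $h_t$ with $p<t<q$ has a letter. By symmetry, this letter is $yu_t$. The walk $u_{p+1},\ldots,u_{q-1}$ avoids $y$ and has at most $N-2$ terms. By the first paragraph, none of them is adjacent to $z$. Hence $u_p=u_q=y$, and $h_{p+1},\ldots,h_{q-1}\in G_y$. This gives $v_p=v_q$, a contradiction.

Therefore $v_p,\ldots,v_q\in g_pX$. The distinct vertices $v_p,v_q$ project into $e$, so they are adjacent. As the cycle is induced, $(p,q)=(1,l)$, and the cycle lies in $g_pX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $\Phi=(\rho,1-\rho)$, and enlarge all supports to have size exactly $2$. A \emph{position} $(X,H,L)$ consists of a finite tripartite graph $X$ without holes, a nonempty set $H$ of its triangles, and a set $L$ of its edges. Each cell of $H$ is given by an edge of $X$, and we also write $L$ for the set of cells given by edges in $L$.

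Let $Z\subseteq L$ be nonempty and $N$-spread, and let $\delta>0$. We define a \emph{move at $Z$}. Apply Lemma~\ref{lem:nil} to $\Phi^{H,L}$ with error $\delta$, attaching $\theta_e$ to the cells given by $e\in Z$. This yields $B\subseteq G$. Let $X'$ be the subgraph of $\widetilde X$ induced on $\bigcup_{g\in B}gX$. Let $H'$ be the union of the copies of $H$ in these sets $gX$, and let $L'$ be the set of edges of $X'$ lying over $L\setminus Z$.

By Lemma~\ref{lem:dev}, $(X',H',L')$ is a position. The groups $G_u$ of three distinct vertices intersect trivially, so $H'$ is in bijection with $B\times H$. As $\theta_e\in G_u$ for $u\in e$, Lemma~\ref{lem:glue} gives $\av(H',L')\leq\av(H,L)+\delta$. We use $\delta=2^{-i-2}$ in the $i$-th move.

\smallskip
\emph{Claim. If $Z\subseteq L$ is $s$-spread, with $s\geq1$, then there is a finite sequence of moves, each at a set of edges lying over $Z$, after which the third component of the position consists exactly of the edges over $L\setminus Z$.}
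\smallskip

For $s\geq N$, one move suffices. Assume the claim for $2s$, and write $Z=\{e_1,\ldots,e_t\}$. For $j=1,\ldots,t$ in turn, we apply it to the set of edges of the current graph lying over $e_j$. We must check that this set is $2s$-spread.

Let $uw,uw'$ be distinct edges over $e_j$, and let $P$ be a path from $w$ to $w'$ in the link of $u$. The vertices $w,w'$ have the same image in $X$. Consider the first move after which their images differ, say a move at $Z^*$, and project $P$ and $u$ to the graph produced by that move. Each edge of the projected walk forms a triangle with the image of $u$, and each such triangle lies in a copy by Lemma~\ref{lem:dev}. The copies of two consecutive triangles coincide unless their common edge lies over $Z^*$, by the description of $G_u\cap G_w$. They cannot all coincide, since a copy contains only one vertex over each vertex of the previous graph.

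So $P$ has a vertex $x$ such that $ux$ lies over $Z^*$, hence over some $e_i$ with $i<j$. The image of $P$ in $X$ is a walk in a link, from an endpoint of $e_j$ to an endpoint of $e_i$ and back. As $Z$ is $s$-spread, its length is at least $2s$. This proves the claim.

Start from a single triangle, with $L$ consisting of its three edges, and apply the claim with $Z=L$ and $s=1$. We reach a position $(X,H,\varnothing)$ with $\av(H,\varnothing)\leq\frac34$. Some coloring of $H$ therefore has value less than $1$, and the composition omits its first color class.

Any set of at most $N$ vertices induces a chordal $K_4$-free subgraph of $X$. Such a graph has treewidth at most $2$, so it is contained in a $2$-tree. The triangles of a $2$-tree form a tight tree.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Sharpness of the sparsity bound}

Again put $d=nk$. A hypergraph is \emph{$D$-degenerate} if, for every nonempty set $F$ of its edges, some set of $d$ vertices lies in at least one and at most $D$ members of $F$.

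\begin{prop}\label{prop:degenerate}
For all $n,k,D\geq1$ and $r>d$, there is an $(n,k)$-composition that realizes every finite $D$-degenerate $r$-partite hypergraph.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the Fra\"iss\'e limit of the finite two-sorted structures $(X,Y,\mu)$ with a function $\mu:X^n\to Y$ (compare \cite[Section~2]{Wa}). It eliminates quantifiers, and each term involves at most $n$ variables. So every formula is a $(1,n)$-composition over pure equality, and $\mathcal N$ is $n$-dependent by Theorem~\ref{thm:main}. Every countable structure $(X,Y,\mu)$ embeds into $\mathcal N$.

Let $H\subseteq\prod_{q\in[r]}P_q$ be the countable disjoint union of all finite $D$-degenerate $r$-partite hypergraphs, up to isomorphism. Write $P_S=\prod_{q\in S}P_q$. Using degeneracy repeatedly in each summand, assign every edge to one of its $d$-subsets, so that no $d$-set receives more than $D$ edges. For $J\in\binom{[r]}d$, $i\in[D]$ and $q\notin J$, define $h_{J,i,q}:P_J\to P_q\cup\{\bot\}$ as follows. It sends a $d$-set to the vertex in part $q$ of the $i$-th edge assigned to that set, or to $\bot$ if there is no such edge.

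Split each $J$ into sets $J_1,\ldots,J_n$ of size $k$. By universality of $\mathcal N$, there are injections $t_q:P_q\cup\{\bot\}\to Y$ and injections $t_{J,i,q,j}:P_{J_j}\to X$ with pairwise disjoint images such that
\[
 \mu\bigl((t_{J,i,q,j}(p|_{J_j}))_{j\in[n]}\bigr)=t_q(h_{J,i,q}(p))\qquad\text{for all }p\in P_J.
\]
Then
\[
 e\in H\quad\Longleftrightarrow\quad\bigvee_{J,i}\ \bigwedge_{q\notin J}\ \mu\bigl((t_{J,i,q,j}(e|_{J_j}))_{j\in[n]}\bigr)=t_q(e_q).
\]
Identify each $P_q$ with $X$ and add the maps $t$ to the language. The right side is the required composition.
\end{proof}

\begin{cor}
Let $r>nk$, $s\geq2$ and $w\geq1$. The following are equivalent.
\begin{enumerate}
\item Every $(n,k)$-composition in $r$ variables omits a hypergraph in which any $s$ edges span at least $w$ vertices.
\item $w\leq nk+s(r-nk)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} shows that (2) implies (1). If (2) fails, then no $d$-set lies in $s$ edges of such a hypergraph. So all these hypergraphs are $(s-1)$-degenerate, and Proposition~\ref{prop:degenerate} applies.
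\end{proof}

\begin{remark}
One cannot take $g=\infty$ in \eqref{eq:sparse}. In that case every nonempty set of edges would span more vertices than it has edges, and so would have a vertex of degree less than $r$. The hypergraph would then be $r$-degenerate.
\end{remark}

\subsection{Forbidden subhypergraphs}

\begin{proof}[Proof of the second theorem of the introduction]
Suppose that some member of $\mathcal F$ lies in a tight tree with $w$ vertices. A $(d+1)$-partite hypergraph that is not $w$-degenerate has a nonempty set of edges in which every $d$-subset of an edge lies in more than $w$ edges. The tight tree embeds greedily into this set. So all hypergraphs containing no member of $\mathcal F$ are $w$-degenerate, and (1) fails by Proposition~\ref{prop:degenerate}.

Conversely, assume (2). A tightly connected hypergraph with $s$ edges spans at most $d+s$ vertices, with equality only if it is a tight tree. So if all members of $\mathcal F$ are tightly connected, each of them violates \eqref{eq:sparse} for large $g$, and Theorem~\ref{thm:main} gives (1). The same applies when $n=k=1$, since every member of $\mathcal F$ then contains a cycle. For $(n,k)=(1,2)$, apply Theorem~\ref{thm:binary} with $N$ at least the number of vertices of each member of $\mathcal F$.
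\end{proof}

\end{document}
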